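\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\phi}{\varphi}

\title{Are summands of excellent rings excellent?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Excellent ring, direct summand, formal fiber, completion}
\subjclass[2020]{13F40, 13B35, 13J10}

\begin{document}

\begin{abstract}
A ring that is a direct summand of a Noetherian ring inherits many good properties from it.
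We determine whether, for local rings, excellence is one of them.
The formal fibers of a direct summand of a quasi-excellent ring are shown to be geometrically normal and Cohen-Macaulay, and so a local summand of dimension at most two is quasi-excellent.
In contrast, we construct in every characteristic a three dimensional local unique factorization domain which is a direct summand of an excellent regular local ring, but which is not quasi-excellent and has no resolution of singularities.
Universal catenarity already fails to descend in dimension two.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a subring of a commutative Noetherian ring $S$.
We call $R$ a \emph{summand} of $S$ if there is an $R$-linear map $S\to R$ taking $1$ to $1$.
A summand is Noetherian.
If $S$ is regular and contains a field, then $R$ is normal and Cohen-Macaulay \cite{HR,HH}, and for affine algebras in characteristic zero it has rational singularities \cite{Bou}.
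Here we ask whether $R$ inherits excellence, in the sense of Grothendieck \cite[7.8.2]{EGA}.
Recall that a Noetherian local ring is \emph{quasi-excellent} if and only if the fibers of $R\to\widehat R$, its formal fibers, are geometrically regular \cite[7.8.3]{EGA}.
It is \emph{excellent} if it is also universally catenary.

Descent of excellence has been studied mainly under finiteness hypotheses.
Greco \cite{Gr} proved that quasi-excellence descends along finite surjections, but not along all surjections of finite type.
Bellaccini \cite{Be} and Ogoma \cite{Og} treated proper surjections, and Majadas \cite{Maj} treated local maps essentially of finite type which are surjective on the spectra of the completions.
Without finiteness, faithful flatness is of no use, since the completion of any Noetherian local ring is excellent.
A splitting is a much stronger hypothesis.
Datta and Murayama \cite{DM} showed that a noncomplete local domain never splits from its completion, and that a Noetherian domain which receives a nonzero linear map from its absolute integral closure is Japanese.
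As far as we know, it has not been decided whether a local summand of an excellent ring must be quasi-excellent, even when the larger ring is regular and local.

We prove in Section 1 that the formal fibers of a summand of a quasi-excellent ring are pure subrings of regular rings, and remain so after finite field extension.
It follows that quasi-excellence descends to local summands of dimension at most two.
It also descends to local summands of characteristic $p$ whose residue field $k$ satisfies $[k:k^p]<\infty$.
Section 2 shows that both statements are sharp.
The simplest example is a unique factorization domain $R$ with completion $\mathbf Q[[t,u^2,uv,v^2]]$ which is a summand of a three dimensional excellent regular local ring and is not quasi-excellent.
We also produce a two dimensional summand of an excellent local domain which is not universally catenary.
We do not know whether quasi-excellence can fail to descend when the local ring $R$ is regular, or when $S$ is flat over it.

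Both sections work by comparing linear maps before and after completion, as in the theorem below.
Its second part is our means of producing splittings.
Suppose that $t\in R$ and that $*$ denotes $t$-adic completion.
We say that a sequence $m_1,\dots,m_q$ in $S$ is \emph{$t$-split} if there are an integer $N\geq 0$ and $R^*$-linear maps $\psi_1,\dots,\psi_q:S^*\to R^*$ with $\psi_i(m_j)=t^N\delta_{ij}$ for all $i$ and $j$.

\begin{introthm}
Let $R\subseteq S$ be Noetherian rings, let $I$ be an ideal of $R$, and let $*$ denote $I$-adic completion.
Every $R$-linear map $\phi:S\to R$ fits into a commutative diagram
\[
\xymatrixrowsep{2pc}
\xymatrixcolsep{4pc}
\xymatrix{
S \ar[r]\ar[d]_{\phi} & S^* \ar@{.>}[d]^{\phi^*}\\
R \ar[r] & R^*
}
\]
in which $\phi^*$ is $R^*$-linear.
In the other direction, suppose that $R\subseteq S$ is a local inclusion of countable local domains and that $I=tR$ for a nonzero nonunit $t$.
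Then $R$ is a summand of $S$ provided that
\begin{enumerate}
\item some $R^*$-linear map $S^*\to R^*$ takes $1$ to $1$, and
\item every finite subset of $S$ lies in the $R[1/t]$-span of a $t$-split sequence.
\end{enumerate}
\end{introthm}

\begin{proof}
For the first statement, take the inverse limit of the reductions of $\phi$ modulo the powers of $I$.

For the second, note that $t$ is a nonzerodivisor on $R^*$ and $S^*$, so we may regard linear maps $S^*\to R^*$ as maps $S^*[1/t]\to R^*[1/t]$.
Since $R/t^rR=R^*/t^rR^*$ for all $r$, we have
\[
R^*=R+t^rR^*\qquad\text{and}\qquad R^*\cap R[1/t]=R.
\]
As $S$ is countable, (1) and (2) give a chain of $R[1/t]$-modules
\[
R[1/t]=M_0\subseteq M_1\subseteq M_2\subseteq\cdots
\]
with union $S[1/t]$, each spanned by a $t$-split sequence.
The maps $t^{-N}\psi_i$ show that such a sequence is a basis of $M_r$, and that $M_r\otimes_RR^*\to S^*[1/t]$ has a left inverse.
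Therefore $M_r\otimes_RR^*\to M_{r+1}\otimes_RR^*$ has a left inverse.
Since $R^*[1/t]$ is faithfully flat over $R[1/t]$, the module $M_{r+1}/M_r$ is projective, and $M_r$ is a direct summand of $M_{r+1}$.

We now construct $R^*$-linear maps $\phi_r:S^*\to R^*$ such that $\phi_r(M_r)\subseteq R[1/t]$ and $\phi_{r+1}$ agrees with $\phi_r$ on $M_r$.
Let $\phi_0$ be the map in (1), and suppose $\phi_r$ is given.
Let $m_1,\dots,m_q$ be the $t$-split basis of $M_{r+1}$, with $\psi_i(m_j)=t^N\delta_{ij}$.
Choose an idempotent endomorphism $\pi$ of $M_{r+1}$ with kernel $M_r$, and an integer $N'\geq0$ such that the matrix of $t^{N'}\pi$ has entries in $R$.
There is an $R[1/t]$-linear map $\eta:M_{r+1}\to R[1/t]$ with
\[
\eta(m_i)-\phi_r(m_i)\in t^{N+N'}R^*\qquad (1\leq i\leq q).
\]
The map $\delta=(\eta-\phi_r)\pi$ vanishes on $M_r$, and $\delta(m_i)\in t^NR^*$ for each $i$.
Hence
\[
\phi_{r+1}=\phi_r+\sum_i t^{-N}\delta(m_i)\,\psi_i
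\]
maps $S^*$ into $R^*$.
Its restriction to $M_{r+1}$ is $\phi_r+\delta=\phi_r(1-\pi)+\eta\pi$.
This agrees with $\phi_r$ on $M_r$, and it takes values in $R[1/t]$ because $1-\pi$ has image $M_r$.

The restrictions $\phi_r|_{M_r}$ define an $R$-linear map $\phi:S[1/t]\to R[1/t]$ with $\phi(1)=1$.
Each $s\in S$ lies in some $M_r$, and then $\phi(s)=\phi_r(s)\in R^*\cap R[1/t]=R$.
\end{proof}

\section{Two dimensional local summands of quasi-excellent rings are quasi-excellent}

Our goal in this section is to bound the singularities which can occur in the formal fibers of a summand.
We use the following standard facts about a quasi-excellent ring $S$; see \cite[7.4.6, 7.7.2 and 7.8.3]{EGA}.
Algebras essentially of finite type over $S$ are quasi-excellent.
The map from $S$ to its completion along any ideal is regular.
If $S$ is a domain, then $S_f$ is regular for some $f\neq0$, and the integral closure of $S$ in a finite extension of its quotient field is a finite $S$-module.

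A map of modules is \emph{pure} if it remains injective after tensoring with any module.
Split injections are pure, and so are direct limits of them.
We need one result on pure subrings.

\begin{prop}[\cite{HR,HH}]\label{pure}
A ring which contains a field and is a pure subring of a regular ring is normal and Cohen-Macaulay.
\end{prop}

If $R$ is a summand of $S$ and $R'$ is an $R$-algebra, then $R'\to R'\otimes_RS$ also splits.
The next lemma lets us replace the larger ring by a domain, at the cost of weakening the splitting to a nonzero map.
The idea is from Hochster's theory of solid algebras \cite{Ho}.

\begin{lemma}\label{solid}
Let $R$ be a domain which is a summand of a quasi-excellent ring.
Then there are a quasi-excellent domain $S\supseteq R$ and an $R$-linear map $\phi:S\to R$ whose kernel contains no nonzero ideal of $S$.
\end{lemma}

\begin{proof}
Let $R$ be a summand of the quasi-excellent ring $S_1$.
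Choose an ideal $J$ of $S_1$ maximal subject to $\Hom_R(S_1/J,R)\neq0$.
Put $S=S_1/J$ and let $\phi:S\to R$ be a nonzero linear map.
By maximality, no nonzero ideal of $S$ lies in the kernel of any nonzero linear map $S\to R$.
Suppose $ab=0$ in $S$ and $a\neq0$.
The map $s\mapsto\phi(as)$ is nonzero and kills $bS$, so $b=0$.
Thus $S$ is a domain.
The kernel of $R\to S$ annihilates $\phi(S)$ and so is zero.
\end{proof}

The following argument is close to the one used for absolute integral closures in \cite{DM}.

\begin{lemma}\label{nagata}
A summand of a quasi-excellent ring is a Nagata ring.
\end{lemma}

\begin{proof}
After reducing modulo a prime, we must show that if $R$ is as in Lemma~\ref{solid} and $L$ is a finite extension of $\Frac R$, then the integral closure $R'$ of $R$ in $L$ is finite over $R$.
Take $S$ and $\phi$ from that lemma, and let $S'$ be the integral closure of $S$ in a compositum of $L$ and $\Frac S$.
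As $S'$ is a finite torsion-free $S$-module, there is a nonzero $S$-linear map $S'\to S$.
Its image is a nonzero ideal, so composing with $\phi$ gives a nonzero $R$-linear map $\psi:S'\to R$.
Precomposing with multiplication by an element of $S'$, we may assume $\psi(1)\neq0$.
Then $\psi|_{R'}$ extends to a nonzero linear form on $L$.
If $e_1,\dots,e_n\in R'$ is a basis of $L$, it follows that $a\mapsto(\psi(ae_1),\dots,\psi(ae_n))$ embeds $R'$ in $R^n$.
\end{proof}

\begin{thm}\label{fibers}
Let $(R,\m)$ be a local ring which is a summand of a quasi-excellent ring.
Let $\p\in\Spec R$ and let $L$ be a finite extension of $\Frac(R/\p)$.
Then $\widehat R\otimes_RL$ is a pure subring of a regular ring.
In particular, the formal fibers of $R$ are geometrically normal and Cohen-Macaulay.
\end{thm}

\begin{proof}
Choose a finite $R/\p$-subalgebra $R'$ of $L$ with quotient field $L$.
It is a summand of a quasi-excellent ring, so Lemma~\ref{solid} provides a quasi-excellent domain $S\supseteq R'$ and a map $\phi:S\to R'$.
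Let $*$ denote $\m$-adic completion, and put
\[
F=\widehat R\otimes_RL=(R')^*\otimes_{R'}L,\qquad G=S^*\otimes_{R'}L.
\]
By the theorem in the introduction, $\phi$ induces an $F$-linear map $\Phi:G\to F$.

Choose $f\neq0$ in $S$ with $S_f$ regular.
Since $S\to S^*$ is regular, so is the ring $(S^*)_f$, and hence so is its localization $G_f$.
We show that $F\to G_f$ is pure.
For each $n\geq0$ the ideal $f^nS$ is nonzero, so there is $s\in S$ with $c=\phi(f^ns)\neq0$.
Now $c$ is a unit of $L$, and $g\mapsto c^{-1}\Phi(sg)$ is an $F$-linear map $G\to F$ taking $f^n$ to $1$.
Thus the $F$-linear map $F\to G$ taking $1$ to $f^n$ splits.
The direct limit of these maps, with transition maps $G\to G$ given by multiplication by $f$, is $F\to G_f$.
This proves the first statement, and Proposition~\ref{pure} gives the second.
\end{proof}

\begin{cor}\label{low}
Let $R$ be a local ring with residue field $k$ which is a summand of a quasi-excellent ring $S$.
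If $\dim R\leq2$, then $R$ is quasi-excellent.
Moreover, $R$ is excellent in each of the following cases:
\begin{enumerate}
\item $\dim R\leq1$;
\item $\dim R=2$ and $S$ is a normal domain;
\item $R$ has prime characteristic $p$ and $[k:k^p]<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
The closed formal fiber is a field, and the others do not contain the closed point of $\Spec\widehat R$.
So if $\dim R\leq2$, the normal rings $\widehat R\otimes_RL$ have dimension at most one and are regular.
In case (2), $R$ is a normal domain, as $bS\cap R=bR$ for all $b\in R$.
Thus in cases (1) and (2) the quotients of $R$ by its minimal primes are Cohen-Macaulay, and $R$ is universally catenary.

In case (3) the Frobenius map of $\widehat R$ is finite.
Finiteness of Frobenius descends along faithfully flat maps of Noetherian rings with geometrically reduced fibers \cite[Corollary 20]{Ha}, and a Noetherian ring with finite Frobenius map is excellent \cite[Theorem 2.5]{Ku}.
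\end{proof}

\section{A 3-dimensional summand of an excellent regular ring that is not excellent}

Theorem~\ref{fibers} leaves room for a quotient singularity in a formal fiber, and we now show that one occurs.
In the simplest case, $\widehat R=\mathbf Q[[t,u^2,uv,v^2]]$.
The ring $R$ will contain $u^2+\tau_1$, $uv+\tau_2$ and $v^2+\tau_3$, where the $\tau_i$ are algebraically independent power series in $t$.
This puts the singular prime $(u^2,uv,v^2)$ in the generic formal fiber.
Non-excellent rings of this general kind are familiar from the work of Nagata \cite{Na}, Rotthaus \cite{Ro} and Heitmann \cite{He}.
The new points are the excellent ring $S$ and the splitting.

One would like to use $\mathbf Q[[t,u,v]]$ and its projection onto $\widehat R$, but the projection has no reason to carry a given subring into $R$.
So we enlarge the residue field, which supplies many more linear maps, and we adjoin $u+\sigma_1$ and $v+\sigma_2$ in place of $u$ and $v$, where the $\sigma_j$ are power series with indeterminate coefficients.
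The monomials in these elements are linearly independent over the completion of $R$, strongly enough that the values of a linear map on them can be moved into $R$, finitely many at a time.
At the same time the $\tau_i$ and $\sigma_j$ are general enough that $S$ is excellent.

Throughout this section $V$ is a discrete valuation ring with uniformizer $t$ and residue field $k$, and $*$ denotes $t$-adic completion.

\begin{defn}
A \emph{$V$-germ with generators $x_1,\dots,x_n$} is the localization of a flat $V$-algebra $V[x_1,\dots,x_n]$ at the ideal $(t,x_1,\dots,x_n)$, which is assumed to be proper.
The $x_i$ may satisfy relations.
A $V$-germ $A$ is \emph{generically smooth} if $A[1/t]$ is geometrically regular over the field $V[1/t]$.
\end{defn}

The first lemma builds both of our rings.
It is a form of the construction, and of the flatness criterion, developed by Heinzer, Rotthaus and Wiegand \cite{HRW}.

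\begin{lemma}\label{build}
Let $A$ be a $V$-germ with generators $x_1,\dots,x_n$.
Let $\theta_1,\dots,\theta_n\in tV^*$ be algebraically independent over $V$, and put $z_i=x_i+\theta_i\in A^*$.
Let $R_0=V[z][1/t]\cap A^*$, and let $R$ be the localization of $R_0$ at the contraction of the maximal ideal of $A^*$.
Then the following hold.
\begin{enumerate}
\item $V[z]$ is a polynomial ring, $R$ is a domain, and $R[1/t]$ is a localization of $V[z]$.
\item $R$ is Noetherian, $R^*=A^*$, and $\widehat R=\widehat A$.
\item If $A$ is generically smooth and $\Frac V^*$ is separable over $\Frac V[\theta]$, then $R$ is quasi-excellent.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $V_\theta=\Frac(V[\theta])\cap V^*$ is a discrete valuation ring with $V_\theta/t^rV_\theta=V/t^rV$ for all $r$.
Let $A_\theta$ be the localization of $V_\theta\otimes_VA$ at $(t,x_1,\dots,x_n)$.
It is essentially of finite type over $V_\theta$, and $A_\theta^*=A^*$.
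Let $\Theta_1,\dots,\Theta_n$ be indeterminates.
Sending $\Theta_i$ to $\theta_i$ makes $A_\theta[1/t]$ a localization of $A[\Theta]$.
If $Z_i=x_i+\Theta_i$, then $A[\Theta]=A[Z]=A\otimes_VV[Z]$, where $V[Z]$ is a polynomial ring.
So we have flat maps
\begin{equation}\label{chain}
V[1/t][Z]\longrightarrow A[1/t][Z]\longrightarrow A_\theta[1/t]\longrightarrow A^*[1/t]\longrightarrow\widehat A[1/t],
\end{equation}
under which $Z_i$ goes to $z_i$.
As $t$ is a nonzerodivisor on $A^*$, the ring $A^*[1/t]$ is nonzero, and so the domain $V[Z]$ embeds in it.
Since $R_0[1/t]=V[z][1/t]$, this proves (1).
It also shows that $A^*[1/t]$ is flat over $R[1/t]$.

By the definition of $R_0$ we have $t^rA^*\cap R_0=t^rR_0$, and hence $t^rA^*\cap R=t^rR$.
Each $\theta_i$ is congruent to an element of $V$ modulo $t^r$, so $V[z]$ and $V[x]$ have the same image in $A^*/t^rA^*=A/t^rA$.
It follows that $R/t^rR\to A^*/t^rA^*$ is an isomorphism for every $r$.

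Next we show that $A^*$ is flat over $R$.
As $t$ is a nonzerodivisor on both rings and $R/tR=A^*/tA^*$, the modules $\Tor^R_i(A^*,M)$ with $i>0$ vanish when $tM=0$.
They therefore vanish whenever $M$ is $t$-power torsion.
They also vanish when $M$ is an $R[1/t]$-module.
If $M$ has no $t$-torsion, they vanish by the exact sequence $0\to M\to M[1/t]\to M[1/t]/M\to0$.
Every module is an extension of a module without $t$-torsion by a $t$-power torsion module, so $A^*$ is flat.
The map $R\to A^*$ is local, hence faithfully flat.
Thus $R$ is Noetherian, and (2) follows.

Under the hypotheses of (3), the generic formal fiber of $V_\theta$ is a separable field extension.
So $V_\theta$ and $A_\theta$ are excellent, and $A_\theta\to\widehat A$ is regular.
The first map in \eqref{chain} is regular because $A$ is generically smooth.
Hence the composite of \eqref{chain} is regular, and by (1) so is $R[1/t]\to\widehat R[1/t]$.
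The remaining formal fibers of $R$ are those of $R/tR=A/tA$, which is essentially of finite type over a field.
\end{proof}

From now on $V$ is countable.
Fix $m\geq1$ and a set of indeterminates $Y=\{y_{jr}\mid 1\leq j\leq m,\ r\geq1\}$.
For a local ring $(B,\n)$, write $B(Y)$ for the localization of $B[Y]$ at $\n B[Y]$.
Then $W=V(Y)$ is a countable discrete valuation ring with uniformizer $t$ and residue field $k(Y)$.
If $B$ is a $V$-germ, then $B(Y)$ is a $W$-germ with the same generators, and it is generically smooth if $B$ is.
Set
\[
\sigma_j=\sum_{r\geq1}y_{jr}t^r\in W^*\qquad(1\leq j\leq m).
\]

\begin{defn}
The countable discrete valuation ring $V$ is \emph{admissible} if either $\Frac V$ has characteristic zero, or $V=k[t]_{(t)}$ where $k$ has characteristic $p>0$ and $[k:k^p]=\infty$.
\end{defn}

\begin{lemma}\label{series}
The elements of $Y$ together with $\sigma_1,\dots,\sigma_m$ are algebraically independent over $V^*$.
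If $V$ is admissible, then for every $n$ there are $\tau_1,\dots,\tau_n\in tV^*$ such that $\tau_1,\dots,\tau_n,\sigma_1,\dots,\sigma_m$ are algebraically independent over $W$ and $\Frac W^*$ is separable over $\Frac W[\tau,\sigma]$.
\end{lemma}

\begin{proof}
All the elements in the first statement lie in the subring $V[Y]^*$ of $W^*$.
A polynomial relation among them involves, besides the $\sigma_j$, only the $y_{jr}$ with $r<N$ for some $N$.
Apply the continuous endomorphism of $V[Y]^*$ which sends $y_{jr}$ to $0$ for $r>N$ and fixes the other variables.
We obtain the same relation with $\sigma_j$ replaced by $\sum_{r\leq N}y_{jr}t^r$.
These $m$ polynomials and the $y_{jr}$ with $r<N$ are algebraically independent over $V^*$, so the relation is trivial.

In view of this, the $\tau_i$ and $\sigma_j$ are algebraically independent over $W$ as soon as the $\tau_i$ are algebraically independent over $V$.
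Such $\tau_i$ exist because $V$ is countable and $V^*$ is not.
In characteristic zero nothing more is needed.

In characteristic $p$, put $K=k(Y)$, so that $\Frac W^*=K((t))$.
Let $\Gamma$ be a $p$-basis of $k$.
It is infinite, so we may choose distinct elements $c_{ir}\in\Gamma$ and set $\tau_i=\sum_{r\geq1}c_{ir}t^r$.
The set $\Gamma\cup Y$ is a $p$-basis of $K$.
For $\gamma\in\Gamma\cup Y$, let $\partial_\gamma$ be the dual derivation of $K$, extended coefficientwise to $K((t))$.

We claim that the absolute differentials of the elements of $\Gamma\cup Y$, of $t$, of the $\tau_i$ and of the $\sigma_j$ are linearly independent in $\Omega_{K((t))}$.
Given a linear relation, choose $r$ so that none of the $dc_{ir}$ or $dy_{jr}$ appears in it.
Applying $\partial_{c_{ir}}$ shows that $t^r$ times the coefficient of $d\tau_i$ is zero, and applying $\partial_{y_{jr}}$ does the same for $d\sigma_j$.
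The derivations $\partial_\gamma$ and $d/dt$ then show that the other coefficients vanish.
This proves the claim.

A field extension $E\subseteq E'$ is separable if $E'\otimes_E\Omega_E\to\Omega_{E'}$ is injective \cite[Theorem 26.6]{Mat}.
By the claim, $K((t))$ is therefore separable over both $K(t,\tau,\sigma)$ and $k(t)$.
In particular $k(t,\tau)$ is separable over $k(t)$.
Its transcendence degree is thus the dimension of $\Omega_{k(t,\tau)/k(t)}$, which is $n$ by the claim.
\end{proof}

The next lemma supplies linear maps.
The freeness used in its proof is a simple instance of the projectivity criterion of Raynaud and Gruson \cite{RG}.

\begin{lemma}\label{free}
Let $(B,\n)$ be a $V$-germ and let $C=B(Y)$.
Suppose that the residues of $\varepsilon_1,\dots,\varepsilon_q\in C^*$ in $k(Y)$ are linearly independent over $k$.
Then there are $B^*$-linear maps $\lambda_i:C^*\to B^*$ with $\lambda_i(\varepsilon_j)=\delta_{ij}$.
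\end{lemma}

\begin{proof}
We first show that $C$ is a free $B$-module.
Every finite subset of $C$ lies in the $B$-span of elements $e_1/f,\dots,e_l/f$, where $f$ is a unit of $C$ and the $e_i$ are distinct monomials in $Y$.
The residues of these elements are linearly independent over $k$.
As $C$ is flat over $B$, they are a basis of their span \cite[Theorem 7.10]{Mat}.
Since $C$ is countable, it is the union of an ascending sequence of such spans.
Each inclusion in the sequence is injective modulo $\n$, so it splits and has free cokernel.
Hence $C$ is free.

The coordinate functions of a basis extend to $B^*$-linear maps $C^*\to B^*$.
Modulo $\n$ they are the coordinate functions of a $k$-basis of $k(Y)$.
So for some $q$ of them, say $\mu_1,\dots,\mu_q$, the matrix $(\mu_i(\varepsilon_j))$ is invertible over the local ring $B^*$.
Suitable linear combinations of the $\mu_i$ are the required maps.
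\end{proof}

\begin{lemma}\label{dual}
Let $B$ and $C$ be as in Lemma~\ref{free}, let $u_1,\dots,u_m\in B$, and put $w_j=u_j+\sigma_j\in C^*$.
Let $e_1,\dots,e_q$ be distinct monomials in $Y$ and $w_1,\dots,w_m$, and suppose that every monomial dividing one of them is also in the list.
Then there are an integer $N\geq0$ and $B^*$-linear maps $\lambda_i:C^*\to B^*$ with $\lambda_i(e_j)=t^N\delta_{ij}$.
\end{lemma}

\begin{proof}
Let $\overline e_i\in W^*$ be obtained from $e_i$ by replacing each $w_j$ with $\sigma_j$.
Order the monomials by degree.
By the binomial theorem, the $e_i$ are obtained from the $\overline e_i$ by a unitriangular matrix over $B$.
So it is enough to prove the lemma for the $\overline e_i$.

By Lemma~\ref{series}, the $\overline e_i$ span a $q$-dimensional vector space over $V^*[1/t]$.
Let $\Lambda$ be the intersection of this space with $W^*$.
Then $\Lambda/t\Lambda$ embeds in $W^*/tW^*=k(Y)$.
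Elements of $\Lambda$ with linearly independent residues are linearly independent over $V^*$, so $\dim_k\Lambda/t\Lambda\leq q$.
As $V^*$ is complete and $\Lambda$ is separated, $\Lambda$ is finitely generated \cite[Theorem 8.4]{Mat}.
It is therefore free of rank $q$, and a basis $\varepsilon_1,\dots,\varepsilon_q$ satisfies the hypothesis of Lemma~\ref{free}.
The matrix over $V^*$ expressing the $\overline e_i$ in this basis has nonzero determinant, so $t^N$ times its inverse has entries in $V^*$ for some $N$.
Using these entries to form linear combinations of the maps from Lemma~\ref{free} finishes the proof.
\end{proof}

We can now convert a split map of germs into a split map in which the singularities of the smaller ring away from $t=0$ are visible only in the completion.

\begin{thm}\label{main}
Let $V$ be admissible, and let $A\subseteq B$ be a local inclusion of $V$-germs.
Suppose that $A$ is a summand of $B$ and that $B$ is generically smooth.
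Then there is a local inclusion $R\subseteq S$ of Noetherian local domains such that
\begin{enumerate}
\item $R$ is a summand of $S$,
\item $S$ is quasi-excellent,
\item $R^*=A^*$ and $S^*=B(Y)^*$ for a countable set of indeterminates $Y$, and
\item $R[1/t]$ is a localization of a polynomial ring over $V$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x_1,\dots,x_n$ be generators of $A$ and let $u_1,\dots,u_m$, with $m\geq 1$, be generators of $B$.
Then $C=B(Y)$ is a generically smooth $W$-germ with generators $x_1,\dots,x_n,u_1,\dots,u_m$.
Choose $\tau_1,\dots,\tau_n$ by Lemma~\ref{series}, and put
\[
z_i=x_i+\tau_i,\qquad w_j=u_j+\sigma_j.
\]
The splitting of $A\subseteq B$ induces an $A^*$-linear map $\rho:B^*\to A^*$ with $\rho(1)=1$.
Lemma~\ref{free} gives a $B^*$-linear map $C^*\to B^*$ taking $1$ to $1$.
Hence $A^*$ is a summand of $C^*$.

Apply Lemma~\ref{build} to $A$ over $V$ with the series $\tau$, and to $C$ over $W$ with the series $\tau,\sigma$.
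We obtain Noetherian local domains $R$ and $S$, which are localizations of
\[
R_0=V[z][1/t]\cap A^*\qquad\text{and}\qquad S_0=W[z,w][1/t]\cap C^*.
\]
They are countable and satisfy (2), (3) and (4).
As $R_0\subseteq S_0$ and $A^*\to C^*$ is local, we have a local inclusion $R\subseteq S$.

For (1) we use the theorem in the introduction, whose first condition has just been checked.
Consider finitely many elements of $S$, and write them as fractions with numerators in $S_0$ and a common denominator which is a unit of $S$.
Multiplying numerators and denominator by a suitable unit of $W$, we may assume that the numerators lie in $V[z,Y,w][1/t]$.
Let $f$ be the new denominator, which is again a unit of $S$.
Choose a list $e_1,\dots,e_q$ as in Lemma~\ref{dual} which contains all the monomials in $Y$ and $w$ occurring in the numerators.
Our elements lie in the $R[1/t]$-span of $e_1/f,\dots,e_q/f\in S$.
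With $\lambda_i$ as in Lemma~\ref{dual}, define $A^*$-linear maps $\psi_i:C^*\to A^*$ by
\[
\psi_i(c)=\rho(\lambda_i(fc)).
\]
Then $\psi_i(e_j/f)=t^N\delta_{ij}$.
So the sequence $e_1/f,\dots,e_q/f$ is $t$-split, and the second condition holds as well.
\end{proof}

\begin{thm}\label{three}
Let $V$ be admissible and let $d\geq3$.
There is a $d$-dimensional local unique factorization domain $R\supseteq V$, with residue field $k$, which is a summand of a $d$-dimensional excellent regular local ring and whose generic formal fiber is not regular.
In particular $R$ is not quasi-excellent.
Moreover, there is no proper birational morphism from a regular scheme to $\Spec R$.
\end{thm}

\begin{proof}
Let $u,v$ be indeterminates and let $X$ be a list of $d-3$ more.
Take
\[
A=V[X,u^2,uv,v^2]_{(t,X,u^2,uv,v^2)},\qquad B=V[X,u,v]_{(t,X,u,v)}.
\]
The polynomial ring is finite over $V[X,u^2,uv,v^2]$ and has only one prime over $(t,X,u^2,uv,v^2)$.
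Hence $B=A\oplus(Au+Av)$.
Let $R\subseteq S$ be constructed as in Theorem~\ref{main}, with $X,u^2,uv,v^2$ as the generators of $A$.
The completion of $S$ is $W^*[[X,u,v]]$, so $S$ is regular of dimension $d$.
Being quasi-excellent, it is excellent.
The ring $R/tR=A/tA$ is a domain and $R[1/t]$ is a unique factorization domain, so $R$ is a unique factorization domain by Nagata's criterion.

We have $\widehat R\cong V^*[[X,a,b,c]]/(ac-b^2)$.
Its localization at the prime $P=(a,b,c)$ is not regular.
The map $\widehat R\to\widehat R/P=V^*[[X]]$ takes the elements $z_i$ to
\[
X_1+\tau_1,\ \dots,\ X_{d-3}+\tau_{d-3},\ \tau_{d-2},\ \tau_{d-1},\ \tau_d,
\]
and these are algebraically independent over $V$.
So $P\cap V[z]=0$.
As $R[1/t]$ is a localization of $V[z]$, it follows that $P\cap R=0$, and $P$ is a singular point of the generic formal fiber.

The last statement follows by an argument of Grothendieck \cite[\S 7.9]{EGA}.
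Suppose $\mathcal X\to\Spec R$ is proper and birational with $\mathcal X$ regular, and let $\mathcal X'$ be its base change to $\widehat R$.
At points of the closed fiber, $\mathcal X$ and $\mathcal X'$ have the same complete local rings.
By properness every point of $\mathcal X'$ specializes to the closed fiber, so $\mathcal X'$ is regular.
But $P\cap R=0$, so $\mathcal X'\to\Spec\widehat R$ is an isomorphism over a neighborhood of $P$.
This is a contradiction.
\end{proof}

The same construction shows that quasi-excellence cannot be replaced by excellence in the first statement of Corollary~\ref{low}.

\begin{thm}\label{two}
Let $V$ be admissible.
There is a two dimensional local domain $R\supseteq V$ which is a summand of an excellent local domain and is not universally catenary.
\end{thm}

\begin{proof}
Take
\[
A=\frac{V[s,u]_{(t,s,u)}}{(s-t)\cap(s,u)},\qquad
B=\frac{V[s,u,v]_{(t,s,u,v)}}{(s-t,v)\cap(s,u)}.
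\]
None of the four primes shown in the denominators contains $t$, so these are $V$-germs.
The natural map $A\to B$ has a left inverse, given by $v\mapsto0$.
The two components of $\Spec B$ meet only where $t=0$.
Hence $B[1/t]$ is a product of two localizations of polynomial rings over $V[1/t]$, and $B$ is generically smooth.

Let $R\subseteq S$ be given by Theorem~\ref{main}.
The components of $\Spec\widehat S$ have coordinate rings $W^*[[u]]$ and $W^*[[v]]$, while those of $\Spec\widehat R$ have coordinate rings $V^*[[u]]$ and $V^*$.
A Noetherian local domain is universally catenary if and only if its completion is equidimensional \cite[Theorems 31.6 and 31.7]{Mat}.
So $S$ is excellent and $R$ is not universally catenary.
\end{proof}

Every countable field $k$ of positive characteristic is the residue field of a countable discrete valuation ring of characteristic zero.
Indeed, one may intersect a Cohen ring of $k$ with the field generated by a set of lifts of the elements of $k$.
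Corollary~\ref{low} and Theorem~\ref{three} therefore combine as follows.

\begin{cor}
Let $k$ be a countable field and let $d\geq0$.
Consider the $d$-dimensional local rings with residue field $k$ which are summands of excellent regular local rings.
Those which contain a field are all excellent if and only if either $d\leq2$, or $k$ has characteristic $p>0$ and $[k:k^p]<\infty$.
When $k$ has positive characteristic, those of mixed characteristic are all excellent if and only if $d\leq2$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Be} B. Bellaccini, \emph{Proper morphisms and excellent schemes}, Nagoya Math. J. \textbf{89} (1983), 109--118.

\bibitem{Bou} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem{DM} R. Datta and T. Murayama, \emph{Excellence, $F$-singularities, and solidity}, with an appendix by K. E. Smith, arXiv:2007.10383.

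\bibitem{Gr} S. Greco, \emph{Two theorems on excellent rings}, Nagoya Math. J. \textbf{60} (1976), 139--149.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, Seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem{Ha} M. Hashimoto, \emph{$F$-finiteness of homomorphisms and its descent}, arXiv:1203.3640.

\bibitem{HRW} W. Heinzer, C. Rotthaus and S. Wiegand, \emph{Integral domains inside Noetherian power series rings: constructions and examples}, Math. Surveys Monogr. \textbf{259}, Amer. Math. Soc., 2021.

\bibitem{He} R. Heitmann, \emph{Completions of local rings with an isolated singularity}, J. Algebra \textbf{163} (1994), 538--567.

\bibitem{Ho} M. Hochster, \emph{Solid closure}, Contemp. Math. \textbf{159} (1994), 103--172.

\bibitem{HH} M. Hochster and C. Huneke, \emph{Applications of the existence of big Cohen-Macaulay algebras}, Adv. Math. \textbf{113} (1995), 45--117.

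\bibitem{HR} M. Hochster and J. L. Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen-Macaulay}, Adv. Math. \textbf{13} (1974), 115--175.

\bibitem{Ku} E. Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

\bibitem{Maj} J. Majadas, \emph{A descent theorem for formal smoothness}, arXiv:1209.5055.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem{Na} M. Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem{Og} T. Ogoma, \emph{Descent of P-property by proper surjective morphisms}, Nagoya Math. J. \textbf{92} (1983), 175--177.

\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Ro} C. Rotthaus, \emph{Nicht ausgezeichnete, universell japanische Ringe}, Math. Z. \textbf{152} (1977), 107--125.

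\end{thebibliography}

\end{document}
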